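# Pointwise Malliavin differentiability of dissipative SPDEs by rotating the noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marinelli proved that the solution of a dissipative reaction–diffusion equation with multiplicative noise is pointwise in $\mathbb D^{1,p}$ if the noise is smooth or has a positivity-preserving covariance. We give one short proof of both results, and it needs neither assumption. We never approximate or differentiate the equation. The estimate that proves uniqueness also shows that rotating the noise by an angle $\theta$ moves the solution by $O(\theta)$, and this bounds the Malliavin derivative.

## 1. The result

### Setting

Let $G\subset\mathbb R^d$ be a bounded domain. Write $G_T=[0,T]\times\overline G$ and $L^q=L^q(G)$, with $2\le q<\infty$ fixed. Consider
$$
du+Au\,dt=f(u)\,dt+\sigma(u)B\,dW,\qquad u(0)=u_0\in C(\overline G).\tag{1}
$$
Here $W$ is a cylindrical Wiener process on a separable Hilbert space $U$, the filtration is the completed one generated by $W$, and $B\in\gamma(U;L^q)$ is $\gamma$-radonifying. We make two assumptions.

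**(S)** $S(t)=e^{-tA}$ is a strongly continuous semigroup of self-adjoint contractions on $L^2$ that preserves positivity and satisfies $S(t)1\le1$. For some $\eta\in[0,1/2)$,
$$
\|S(t)\varphi\|_{C(\overline G)}\le Ct^{-\eta}\|\varphi\|_{L^q},\qquad 0<t\le T.\tag{2}
$$

**(C)** $\sigma$ is Lipschitz with constant $L$. The function $f$ is continuous, and $r\mapsto f(r)-ar$ is nonincreasing for some $a\ge0$.

Put $\bar u(t)=S(t)u_0$ and
$$
S*g(t)=\int_0^tS(t-s)g(s)\,ds,\qquad I_W\phi(t)=\int_0^tS(t-s)\phi(s)B\,dW(s).
$$
A *solution* is an adapted process $u$ such that $u-\bar u$ has paths in $C(G_T)$ and
$$
u=\bar u+S*f(u)+I_W\sigma(u).
$$
The Malliavin derivative $D$ takes values in $H=L^2(0,T;U)$.

**Theorem.** *Assume (S) and (C). Let $u$ be a solution and let $2\le p<\infty$.*

*(a) For every $z\in G_T$ we have $u(z)\in\mathbb D^{1,p}$. There is a constant $C_p$ such that, for every countable $\Lambda\subset G_T$,*
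$$
\mathbb E\sup_{z\in\Lambda}|Du(z)|_H^p\le C_p .
$$
*In particular, $\sup_{z\in G_T}\mathbb E|Du(z)|_H^p<\infty$.*

*(b) Suppose also that, for some $m\ge0$,*
$$
|f(r)-f(s)|\le C(1+|r|^m+|s|^m)|r-s|.\tag{3}
$$
*Then $Du$ has a modification in $L^p(\Omega;C(G_T;H))$.*

### Previous results

Marinelli, E. Nualart and Quer-Sardanyons [8] treated additive noise. For multiplicative noise, Marinelli and Quer-Sardanyons [9] proved $u(t,x)\in\mathbb D^{1,p}$ for Lipschitz $f$, and $u(t,x)\in\mathbb D^{1,p}_{\rm loc}$ for dissipative $f$ of polynomial growth.

Marinelli [7] takes $f,\sigma\in C^1$, with $f$ decreasing, $f'$ polynomially bounded and $\sigma'$ bounded. His main results are the following, for all $p<\infty$.

- If $B\in\gamma(U;X)$ for a Banach space $X\hookrightarrow L^\infty$, then $u(t,x)\in\mathbb D^{1,p}$ for almost every $(t,x)$, and $Du\in L^p(\Omega;C([0,T];L^\infty(G;H)))$ (Theorems 4.4 and 4.6).
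- If $Q=BB^*$ preserves positivity, then $\sup_{t,x}\mathbb E|Du(t,x)|_H^p<\infty$ (Theorem 5.5).

Salins and Tindel [13] later proved an analogous result for the heat equation on $\mathbb R^d$ with spatially homogeneous noise. Their drift is $C^1$ and one-sided Lipschitz, and satisfies an exponential growth bound. We do not treat unbounded domains.

**The Theorem contains all three theorems of [7].** The hypotheses of [7] on $f$ and $\sigma$ imply (C) and (3). Its semigroup is self-adjoint and Markovian, and its solution, provided by [6, Theorem 4.9], is a solution in our sense.

Estimate (2) is not an extra hypothesis. The paper [7] assumes $d/(2q)<1/2$ and works throughout with the Sobolev embedding of the $L^q$-domain of $(I+A)^\eta$ for $\eta>d/(2q)$. This embedding, into $C(\overline G)$, underlies its well-posedness statement (see [9, Theorem 2.1 and Proposition 2.5]) and is used again in [7, §§3–4]. Together with analyticity it gives (2).

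Finally, [7] uses the Hilbert space $L^2(0,T;L^2_Q)$, where $|h|_Q=|B^*h|_U$. Equation (1) involves only the projection of $W$ onto $(\ker B)^\perp$, so we may replace $U$ by this subspace. Then $B^*$ extends to a unitary map $L^2_Q\to U$, which identifies the two Malliavin derivatives.

### What is new

The main contribution is the proof. The earlier proofs approximate the equation, show that the approximations are Malliavin differentiable, estimate an $H$-valued equation for their derivatives, and pass to the limit.

In addition, [7] relies on the Lipschitz case from [9] and on Pisier's theorem on vector-valued analytic semigroups. It then uses Itô's formula in $L^q(G;H)$ for smooth noise, and a stochastic comparison theorem for positive covariance. The argument of [13], transferred to a bounded domain, is the simplest previous route that I know. It still needs a Picard scheme, a proof that the nonlinear solution map preserves Malliavin differentiability, the rule for differentiating stochastic integrals, and $H$-valued convolution estimates.

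The proof below has none of these steps. It compares two real-valued solutions of (1) by Gronwall's lemma. It also gives more than [7]: both conditions on the noise are removed, part (a) needs no differentiability or growth condition on $f$, and part (b) gives joint continuity in $(t,x)$.

The ingredients have known sources:

- Measuring Malliavin regularity by coupling with an independent copy of the noise is an idea of Hirsch [5] and Geiss and Ylinen [3]. For the characterization of $\mathbb D^{1,2}$ and its use for SDEs, see Geiss and Zhou [4]. Lemma 1 is a version with a supremum inside the expectation, which is what lets us avoid the equation for $Du$.
- Lemma 2 is the observation behind Salins's Lipschitz solution map [12, §6], also used in [13].
- Lemma 3 is the factorization method of Da Prato, Kwapień and Zabczyk [1], together with compactness of the factorization operator as in [2].

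We prove all of these lemmas.

### Standard facts used

Besides basic functional analysis and stochastic integration, we use the following.

**(F1)** Let $X\in L^2(\Omega)$ have Wiener chaos expansion $\sum_nJ_nX$. Then $X\in\mathbb D^{1,2}$ if and only if $\sum_n n\,\mathbb E(J_nX)^2<\infty$, and in that case the sum equals $\mathbb E|DX|_H^2$. The operator $D$ is closed. Polynomials in the Wiener integrals $W(h)$, $h\in H$, are dense in $\mathbb D^{1,2}$ [11, §1.2].

**(F2)** If $p\ge2$, $X\in\mathbb D^{1,2}\cap L^p(\Omega)$ and $DX\in L^p(\Omega;H)$, then $X\in\mathbb D^{1,p}$ [11, §1.5].

**(F3)** Burkholder's inequality holds in $L^q$ [10]: for $p\ge2$ and predictable $\Psi$,
$$
\mathbb E\Big\|\int_0^t\Psi\,dW\Big\|_{L^q}^p\le C\,\mathbb E\Big(\int_0^t\|\Psi(s)\|_{\gamma(U;L^q)}^2\,ds\Big)^{p/2}.
$$

## 2. Rotating the noise

Let $W'$ be a copy of $W$ on a second probability space $\Omega'$. We work on $\Omega\times\Omega'$, and write $\mathbb E'$ for integration over $\Omega'$ only. For $0<\theta\le1$,
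$$
W^\theta=\cos\theta\,W+\sin\theta\,W'
$$
is again a cylindrical Wiener process. Regard $W$ as a sequence of real Brownian motions. For a random variable $X=\Phi(W)$, put $X^\theta=\Phi(W^\theta)$. Mehler's formula [11, §1.4] says that, for $X\in L^2(\Omega)$,
$$
\mathbb E'X^\theta=\sum_n(\cos\theta)^nJ_nX.
$$

**Lemma 1.** *Let $(X_i)$ be a countable family of square-integrable functionals of $W$, and let $p\ge2$. Suppose that*
$$
\mathbb E\sup_i|X_i^\theta-X_i|^p\le c\,\theta^p,\qquad 0<\theta\le1 .
$$
*Then every $X_i$ belongs to $\mathbb D^{1,2}$, and $\mathbb E\sup_i|DX_i|_H^p\le c$.*

*Proof.* For $X\in L^2(\Omega)$ put $\Gamma_\theta X=\theta^{-1}(\mathbb E'|X^\theta-X|^2)^{1/2}$. Since $X^\theta$ has the law of $X$, Mehler's formula gives
$$
\mathbb E(\Gamma_\theta X)^2=\sum_n\frac{2(1-\cos^n\theta)}{\theta^2}\,\mathbb E(J_nX)^2 .
$$
The $n$-th weight lies in $[0,n]$ and tends to $n$ as $\theta\to0$. For $X=X_i$ the left side is at most $c^{2/p}$, so Fatou's lemma and (F1) give $X_i\in\mathbb D^{1,2}$. The same identity shows that
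$$
\mathbb E(\Gamma_\theta X)^2\le\mathbb E|DX|_H^2,\qquad X\in\mathbb D^{1,2}.\tag{4}
$$

We claim that $\Gamma_\theta X\to|DX|_H$ in $L^2(\Omega)$ as $\theta\to0$, for every $X\in\mathbb D^{1,2}$. If $X=P(W(h_1),\dots,W(h_k))$ is a polynomial, Taylor's formula gives
$$
\frac{X^\theta-X}{\theta}\longrightarrow\sum_j\partial_jP(W(h_1),\dots,W(h_k))\,W'(h_j)\quad\text{in }L^2(\Omega\times\Omega').
$$
The $L^2(\Omega')$-norm of the limit is $|DX|_H$, so the claim holds for polynomials. It extends to $\mathbb D^{1,2}$ by density, using (4) and $|\Gamma_\theta X-\Gamma_\theta Y|\le\Gamma_\theta(X-Y)$.

For a finite set $F$ of indices, the claim, Fatou's lemma and Jensen's inequality give
$$
\mathbb E\max_{i\in F}|DX_i|_H^p\le\liminf_{\theta\to0}\mathbb E\max_{i\in F}(\Gamma_\theta X_i)^p\le\liminf_{\theta\to0}\theta^{-p}\,\mathbb E\sup_i|X_i^\theta-X_i|^p\le c .
$$
Let $F$ increase to the whole index set. ∎

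## 3. The uniqueness estimate

This section uses no Malliavin calculus. Write
$$
\|\psi\|_t=\sup_{s\le t,\ x\in\overline G}|\psi(s,x)|.
$$
The first lemma says that a dissipative drift costs at most a factor 2 in this norm.

**Lemma 2.** *Let $w,\xi\in C(G_T)$, and let $g$ be bounded and measurable. If $w=\xi+S*g$ and $gw\le0$, then $\|w\|_t\le2\|\xi\|_t$ for all $t\le T$.*

*Proof.* Put $y=S*g$. Since $A$ is self-adjoint and nonnegative, the spectral theorem gives $y\in H^1(0,T;L^2)\cap L^2(0,T;\operatorname{dom}A)$, with $y'+Ay=g$ and $y(0)=0$.

Work on $[0,t]$, and put $M=\|\xi\|_t$ and $\psi=(y-M)^+$. Where $\psi>0$ we have $w=\xi+y>0$, hence $g\le0$. Thus $\langle g,\psi\rangle\le0$, the bracket being that of $L^2$.

Next, $y\le M+\psi$, with equality where $\psi>0$. By (S), $S(h)y\le M+S(h)\psi$, and so
$$
\langle S(h)y-y,\psi\rangle\le\langle S(h)\psi-\psi,\psi\rangle\le0 .
$$
Dividing by $h$ and letting $h\downarrow0$ gives $\langle Ay,\psi\rangle\ge0$ at almost every time. Therefore
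$$
\tfrac12\tfrac{d}{ds}\|\psi\|_{L^2}^2=\langle g-Ay,\psi\rangle\le0 .
$$
As $\psi(0)=0$, we get $y\le M$. Changing all signs gives $y\ge-M$. Hence $|w|\le2M$. ∎

From now on $p$ is so large that $\eta+1/p<1/2$. It suffices to prove the Theorem for such $p$. Constants may depend on $p$, but never on $\theta$.

The next lemma is the usual maximal inequality for convolutions. It includes a modulus of continuity, which we need for part (b).

**Lemma 3.** *There is a continuous metric $\rho$ on $G_T$ such that the norm*
$$
N(\psi)=\|\psi\|_T+\sup_{z\ne z'}\frac{|\psi(z)-\psi(z')|}{\rho(z,z')}
$$
*satisfies*
$$
N(S*g)\le C\|g\|_T,\qquad \mathbb E\,N(I_W\phi)^p\le C\int_0^T\mathbb E\|\phi(s)\|_{C(\overline G)}^p\,ds .
$$
*Here $g$ is bounded and measurable. The process $\phi$ is $C(\overline G)$-valued, makes the right side finite, and is predictable for some filtration in which $W$ is a cylindrical Wiener process. We take the continuous modification of $I_W\phi$.*

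*Proof.* Choose $\alpha$ with $\eta+1/p<\alpha<1/2$, and put $c_\alpha=\pi^{-1}\sin\pi\alpha$. For $Y\in\mathcal Y=L^p(0,T;L^q)$ define
$$
RY(t)=c_\alpha\int_0^t(t-s)^{\alpha-1}S(t-s)Y(s)\,ds .
$$
We have $c_\alpha\int_r^t(t-s)^{\alpha-1}(s-r)^{-\alpha}ds=1$. The ordinary and stochastic Fubini theorems therefore give $S*g=RY_1$ and $I_W\phi=RY_2$, where
$$
Y_1(s)=\int_0^s(s-r)^{-\alpha}S(s-r)g(r)\,dr,\qquad Y_2(s)=\int_0^s(s-r)^{-\alpha}S(s-r)\phi(r)B\,dW(r).
$$
By interpolation, $S$ is contractive on $L^q$, so $\|Y_1\|_{\mathcal Y}\le C\|g\|_T$. By (F3), the ideal property of $\gamma(U;L^q)$ and Young's convolution inequality,
$$
\mathbb E\|Y_2\|_{\mathcal Y}^p\le C\,\mathbb E\int_0^T\Big(\int_0^s(s-r)^{-2\alpha}\|\phi(r)\|_{C(\overline G)}^2dr\Big)^{p/2}ds\le C\int_0^T\mathbb E\|\phi(r)\|_{C(\overline G)}^p\,dr .
$$
It remains to find $\rho$ such that $N(RY)\le C\|Y\|_{\mathcal Y}$.

For $r>0$, the operator $S(r):L^q\to C(\overline G)$ is compact. Indeed, if $\varphi_n\to0$ weakly in the reflexive space $L^q$, then $S(r/2)\varphi_n\to0$ pointwise and boundedly, hence in $L^q$, and so $S(r)\varphi_n\to0$ uniformly. Let $K_r(x)\in L^{q'}$ represent the functional $\varphi\mapsto(S(r)\varphi)(x)$. By Arzelà–Ascoli, $x\mapsto K_r(x)$ is norm continuous.

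Now $RY(t,x)$ is the pairing of $Y$ with
$$
k_{t,x}(s)=c_\alpha(t-s)^{\alpha-1}K_{t-s}(x)\,1_{\{s<t\}} .
$$
By (2), $\|r^{\alpha-1}K_r(x)\|_{L^{q'}}\le Cr^{\alpha-1-\eta}$, and this bound lies in $L^{p'}(0,T)$ by the choice of $\alpha$. Hence $z\mapsto k_z$ is continuous from $G_T$ to $L^{p'}(0,T;L^{q'})$. Continuity in $x$, uniformly in $t$, follows by dominated convergence, and continuity in $t$ is continuity of translations. By Hölder's inequality we may take
$$
\rho(z,z')=|z-z'|+\|k_z-k_{z'}\|_{L^{p'}(0,T;L^{q'})}.\qquad∎
$$

By stopping, $I_W\phi$ is also defined and continuous when $\phi$ is only locally bounded.

**Lemma 4.** *Let $V$ be a cylindrical Wiener process on $U$. Let $w,\zeta$ be adapted, with paths in $C(G_T)$ that vanish at $t=0$. Suppose that*
$$
w=\zeta+S*g+I_V\phi,\qquad gw\le aw^2,\qquad|\phi|\le L|w|,\tag{5}
$$
*where $g$ has bounded measurable paths and $\phi$ is predictable and $C(\overline G)$-valued. Then*
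$$
\mathbb E\|w\|_T^p\le C\,\mathbb E\|\zeta\|_T^p,
$$
*with $C$ depending only on $p,T,S,B,a,L$.*

*Proof.* Apply Lemma 2 pathwise, with $g-aw$ in place of $g$ and $\xi=\zeta+aS*w+I_V\phi$. This gives
$$
\|w\|_t\le2\|\zeta\|_T+2a\int_0^t\|w\|_s\,ds+2\|I_V\phi\|_t .
$$
Let $\tau=\inf\{t:\|w\|_t\ge n\}\wedge T$. Up to time $t\wedge\tau$, the process $I_V\phi$ agrees with $I_V(\phi1_{[0,t\wedge\tau]})$. Lemma 3 therefore yields
$$
\mathbb E\|w\|_{t\wedge\tau}^p\le C\,\mathbb E\|\zeta\|_T^p+C\int_0^t\mathbb E\|w\|_{s\wedge\tau}^p\,ds .
$$
The left side is at most $n^p$. Apply Gronwall's lemma and let $n\to\infty$. ∎

## 4. Proof of the Theorem

**Moments.** The function $\bar u$ is bounded and deterministic. By (C), the difference $w=u-\bar u$ satisfies (5) with $V=W$ and
$$
g=f(u)-f(\bar u),\qquad\phi=\sigma(u)-\sigma(\bar u),\qquad\zeta=S*f(\bar u)+I_W\sigma(\bar u).
$$
Lemmas 3 and 4 give
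$$
\mathbb E\|u\|_T^p<\infty .\tag{6}
$$

**Part (a).** The process $u^\theta$ is adapted to the filtration of $W^\theta$, and $(u^\theta,W^\theta)$ has the law of $(u,W)$. Since the stochastic integrals are limits in probability of Riemann sums, $u^\theta$ solves (1) with $W^\theta$ in place of $W$. Moreover,
$$
W^\theta-W=2\sin(\theta/2)\,\widetilde W,\qquad\text{where}\quad\widetilde W=-\sin(\theta/2)\,W+\cos(\theta/2)\,W'.
$$
Each of $W$, $W^\theta$ and $\widetilde W$ is a cylindrical Wiener process in the filtration generated by $(W,W')$.

Subtracting the two equations and using (C), we see that $w=u^\theta-u$ satisfies (5) with $V=W^\theta$ and
$$
g=f(u^\theta)-f(u),\qquad\phi=\sigma(u^\theta)-\sigma(u),\qquad\zeta=2\sin(\theta/2)\,I_{\widetilde W}\sigma(u).\tag{7}
$$
By Lemma 3 and (6), $\mathbb E\,N(\zeta)^p\le C\theta^p$. Lemma 4 now gives
$$
\mathbb E\|u^\theta-u\|_T^p\le C_p\,\theta^p .\tag{8}
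$$
Apply Lemma 1 to the family $(u(z))_{z\in\Lambda}$. It shows that these variables lie in $\mathbb D^{1,2}$ and that $\mathbb E\sup_{z\in\Lambda}|Du(z)|_H^p\le C_p$. Taking $\Lambda=\{z\}$ and using (6) and (F2), we get $u(z)\in\mathbb D^{1,p}$ for every $z\in G_T$.

**Part (b).** Keep the notation (7). By (3),
$$
\|g\|_T\le C\big(1+\|u\|_T^m+\|u^\theta\|_T^m\big)\|w\|_T .
$$
Estimates (6) and (8) hold for all large exponents, so the Cauchy–Schwarz inequality gives $\mathbb E\|g\|_T^p\le C\theta^p$. Also $\mathbb E\|\phi\|_T^p\le C\theta^p$ by (8). Applying Lemma 3 to the three terms of $w=\zeta+S*g+I_{W^\theta}\phi$, we obtain
$$
\mathbb E\,N(u^\theta-u)^p\le C\theta^p .
$$

Let $\Lambda$ be countable and dense in $G_T$. Apply Lemma 1 to the variables $(u(z)-u(z'))/\rho(z,z')$, for $z\ne z'$ in $\Lambda$. It yields a random variable $M\in L^p(\Omega)$ such that, almost surely,
$$
|Du(z)-Du(z')|_H\le M\rho(z,z')\qquad\text{for all }z,z'\in\Lambda .
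$$
So $Du$ is almost surely uniformly continuous on $\Lambda$, and it extends to a random element $v$ of the separable space $C(G_T;H)$. By part (a), $v\in L^p(\Omega;C(G_T;H))$.

Finally, let $z\in G_T$ and choose $z_n\in\Lambda$ with $z_n\to z$. By dominated convergence, $(u-\bar u)(z_n)\to(u-\bar u)(z)$ in $L^2(\Omega)$, and $Du(z_n)=v(z_n)\to v(z)$ in $L^2(\Omega;H)$. Since $\bar u$ is deterministic and $D$ is closed, $Du(z)=v(z)$ almost surely. ∎

## References

1. G. Da Prato, S. Kwapień, J. Zabczyk, *Regularity of solutions of linear stochastic equations in Hilbert spaces*, Stochastics 23 (1987).
2. D. Gątarek, B. Gołdys, *On weak solutions of stochastic equations in Hilbert spaces*, Stochastics Stochastics Rep. 46 (1994).
3. S. Geiss, J. Ylinen, *Decoupling on the Wiener space, related Besov spaces, and applications to BSDEs*, Mem. Amer. Math. Soc. 272 (2021); arXiv:1409.5322.
4. S. Geiss, X. Zhou, *Regularity of stochastic differential equations on the Wiener space by coupling*, arXiv:2412.10836.
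5. F. Hirsch, *Lipschitz functions and fractional Sobolev spaces*, Potential Anal. 11 (1999).
6. M. Kunze, J. van Neerven, *Continuous dependence on the coefficients and global existence for stochastic reaction diffusion equations*, J. Differential Equations 253 (2012).
7. C. Marinelli, *On pointwise Malliavin differentiability of solutions to semilinear parabolic SPDEs*, arXiv:2201.00053.
8. C. Marinelli, E. Nualart, L. Quer-Sardanyons, *Existence and regularity of the density for the solution to semilinear dissipative parabolic SPDEs*, Potential Anal. 39 (2013); arXiv:1202.4610.
9. C. Marinelli, L. Quer-Sardanyons, *Absolute continuity of solutions to reaction-diffusion equations with multiplicative noise*, Potential Anal. 57 (2022); arXiv:1905.08739.
10. J. van Neerven, M. Veraar, L. Weis, *Stochastic integration in UMD Banach spaces*, Ann. Probab. 35 (2007).
11. D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed., Springer, 2006.
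12. M. Salins, *Systems of small-noise stochastic reaction-diffusion equations satisfy a large deviations principle that is uniform over all initial data*, Stochastic Process. Appl. 142 (2021); arXiv:2008.01140.
13. M. Salins, S. Tindel, *Regularity of the law of solutions to the stochastic heat equation with non-Lipschitz reaction term*, Stochastic Process. Appl. 168 (2024); arXiv:2302.10678.
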